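\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Sharp instability bound for Euler]{The sharp instability bound for solutions to 3D Euler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{abstract}
Vasseur and Vishik proved that the linearized 3D Euler evolution grows at least like the square root of the vorticity. We show that it grows at least like a larger quantity, the Lipschitz constant of the inverse flow, and that both bounds are optimal. We deduce that every blow-up in the critical space $B^1_{\infty,1}$ is unstable, even if its vorticity stays bounded. Just outside this space, we construct a blow-up which is stable. In $L^p$ with $p\neq2$, every global solution with nonzero vorticity is unstable as well.
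\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be $\R^3$, $\T^3$, or a smooth bounded domain of $\R^3$. We study the incompressible Euler equation
\begin{equation}\label{euler}
\dt u+(u\cdot\nabla)u+\nabla P=0,\qquad \Div u=0,\qquad u\cdot\mathbf n|_{\partial\Omega}=0,
\end{equation}
with initial value $u^0$, and its linearization
\begin{equation}\label{linear}
\dt v+(u\cdot\nabla)v+(v\cdot\nabla)u+\nabla P'=0,\qquad \Div v=0,\qquad v\cdot\mathbf n|_{\partial\Omega}=0.
\end{equation}
Pressure gradients are taken continuous in time with values in $L^2$. We write $\omega=\curl u$ and $\omega^0=\curl u^0$. A \emph{classical solution} on $[0,T^*)$ is a solution $u\in C^0([0,T^*);L^2\cap C^1_b(\overline\Omega))$ of \eqref{euler}. It \emph{blows up} at $T^*<\infty$ if $\int_0^{T^*}\|\nabla u\|_{L^\infty}dt=\infty$. For solutions in $H^s$, $s>5/2$, this is the usual notion.

Let $L^2_\sigma$ be the space of divergence free $L^2$ fields tangent to the boundary. We denote by $\PP$ the Leray projection onto $L^2_\sigma$, and by $c_p$ its norm in $L^p$, so that $c_2=1$. The growth of the perturbations is measured by
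$$
\gamma_p(T)=\sup_{v^0\in L^2_\sigma,\ \|v^0\|_{L^p}\leq1}\|v(T)\|_{L^p}\in(0,\infty].
$$
Our lower bounds use only smooth compactly supported $v^0$, so they are unaffected if one requires $v^0\in H^1$ as in \cite{VV}. For $u^0\in H^s$, $s>9/2$, and $1<p<\infty$, Vasseur and Vishik \cite{VV} proved that
\begin{equation}\label{VV}
\gamma_p^2(T)\geq\frac{\|\omega(T)\|_{L^\infty}}{\|\omega^0\|_{L^\infty}}.
\end{equation}
By the Beale--Kato--Majda criterion \cite{BKM}, a blow-up then forces $\int_0^{T^*}\gamma_p^2\,dt=\infty$. Lafleche, Vasseur and Vishik \cite{LVV} treated axisymmetric perturbations, and Chen and Hou \cite{CH} proved the instability of some particular $C^{1,\alpha}$ singularities. Blow-up from smooth data has been reported in several recent preprints, see for instance \cite{OpenAI,ABC,Zheng}.

We compare $\gamma_p$ with the deformation of the fluid rather than with its vorticity. Let $X_t$ be the flow of $u$, and set
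$$
F_t=\nabla X_t,\qquad g_t=F_t^{\top}F_t,\qquad L(t)=\|\nabla X_t^{-1}\|_{L^\infty}=\sup_{a\in\Omega}|F_t(a)^{-1}|.
$$
Here $(\nabla f)_{ij}=\partial_jf_i$, and matrices carry the operator norm. Since $\det F_t=1$, we have $L\geq1$ and $|F_t|\leq L(t)^2$. The Cauchy formula $\omega(t)\circ X_t=F_t\omega^0$ therefore gives
\begin{equation}\label{cauchy}
\|\omega(T)\|_{L^\infty}\leq L(T)^2\|\omega^0\|_{L^\infty}.
\end{equation}
Our main result reads as follows.

\begin{theo}\label{main}
Let $u$ be a classical solution on $[0,T^*)$, and let $T<T^*$. Then, for every $1\leq p\leq\infty$,
\begin{equation}\label{lower}
\gamma_p(T)\geq L(T).
\end{equation}
Conversely, for every $1<p<\infty$,
\begin{equation}\label{upper}
\gamma_p(T)\leq c_p\,L(T)\exp\Big(c_p^2\,\|\omega^0\|_{L^\infty}\int_0^TL(t)^2\,dt\Big).
\end{equation}
\end{theo}

By \eqref{cauchy}, the bound \eqref{lower} contains \eqref{VV}, for $C^1$ solutions and for all $p$. It also detects deformations which do not amplify the vorticity. One may hope to do better still, for instance to remove the square in \eqref{VV}. The next theorem shows that this is impossible.

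\begin{theo}\label{sharp}
Let $\Omega$ be $\R^3$ or $\T^3$, let $\eps>0$, and let $\Lambda\in C^1([0,1))$ be nondecreasing with $\Lambda(0)=1$. There is a classical solution on $[0,1)$, with $0<\|\omega^0\|_{L^\infty}\leq\eps$, such that for all $T<1$
$$
e^{-\eps}\Lambda(T)\leq\frac{\|\omega(T)\|_{L^\infty}}{\|\omega^0\|_{L^\infty}}\leq L(T)^2\leq\gamma_2^2(T)\leq e^{\eps}\Lambda(T).
$$
Its initial value is compactly supported, and smooth outside the origin. If $\Lambda\in C^1([0,1])$, we can take $u^0\in C_c^\infty$ and $u$ smooth on $[0,1]$.
\end{theo}

So, for $p=2$, the exponents and the constants in \eqref{VV} and \eqref{lower} are optimal among smooth solutions, at every level of amplification. If $\eps e^\eps\int_0^1\Lambda\leq1$, then \eqref{upper} gives $\gamma_p\leq c_pe^{c_p^2}L$. Hence the exponents are optimal for all $1<p<\infty$. The choice $\Lambda=(1-t)^{-1}$ produces a single blow-up solution which saturates \eqref{VV}, up to the factor $e^{2\eps}$, during its whole life. For this solution $\int_0^1\gamma_2^q\,dt<\infty$ for every $q<2$.

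We turn to the instability of singularities. The Cauchy problem is locally solvable in the critical space $B^1_{\infty,1}$ (Pak and Park \cite{PP}). This space contains $H^s$ for $s>5/2$, $C^{1,\alpha}$, and all the spaces $B^{1+3/q}_{q,1}$. At this regularity the Beale--Kato--Majda criterion is false: Yang \cite{Yang} constructed solutions which blow up with bounded vorticity. Inequality \eqref{VV} carries no information on such solutions, but \eqref{lower} does.

\begin{theo}\label{critical}
Let $\Omega$ be $\R^3$ or $\T^3$.

{\rm(i)} If a classical solution with $u^0\in B^1_{\infty,1}$ blows up at $T^*$, then for every $1\leq p\leq\infty$
$$
\int_0^{T^*}\gamma_p^5(t)\,dt=\infty,\qquad\text{and so}\qquad\limsup_{T\to T^*}\gamma_p(T)=\infty.
$$

{\rm(ii)} Let $\eps>0$ and $1<\ell<\infty$. There is a classical solution on $[0,1)$, bounded in $B^{5/2}_{2,\ell}\subset B^1_{\infty,\ell}$, which blows up at time $1$ and satisfies
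$$
\sup_{T<1}\gamma_2(T)\leq1+\eps,\qquad \sup_{T<1}\gamma_p(T)<\infty\quad\text{for all }1<p<\infty.
$$
\end{theo}

Since $B^{5/2}_{2,2}=H^{5/2}$, blow-up implies instability for classical solutions with $u^0\in H^s$ exactly when $s>5/2$. Our last result shows that, for $p\neq2$, no blow-up is needed.

\begin{theo}\label{global}
Let $1<p<\infty$, $p\neq2$. There are $c,\nu>0$, depending only on $p$, such that for every classical solution and every $T<T^*$,
$$
\sup_{t\leq T}\gamma_p(t)\geq c\,\big(T\|\omega^0\|_{L^\infty}\big)^{\nu}.
$$
\end{theo}

This fails for $p=2$, since $\gamma_2\equiv1$ for the rigid rotation of a ball. We do not claim that the exponents $5$ and $\nu$ are optimal. Also, the singular solutions that we construct do not have smooth initial values. We do not know whether a blow-up from a smooth initial value can saturate \eqref{VV}.

\vskip0.3cm
Here is the idea behind Theorem \ref{main}. Like \cite{VV}, we use the short wave method of Friedlander and Vishik \cite{FV,Vishik} and of Lifschitz and Hameiri \cite{LH}. The principle that stretching causes instability goes back to \cite{FV}; see also Preston \cite{Preston}. We work in Lagrangian variables, with the form of \eqref{linear} that is used in the study of Jacobi fields \cite{EMP}. Fix a label $a\in\Omega$. For $k\neq0$, let $P_k$ be the orthogonal projection onto $k^\perp$. We define the matrix $B_t(k)$ by requiring that, for $b\in\R^3$, the vector $w_t=B_t(k)b$ solves
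\begin{equation}\label{ode}
\frac{d}{dt}P_k\big(g_t(a)w_t\big)=P_k\big(w_t\times\omega^0(a)\big),\qquad w_t\cdot k=0,\qquad w_0=P_kb.
\end{equation}
This is the bicharacteristic-amplitude system, for the wave vector $F_t^{-\top}k$ and the amplitude $F_tw_t$. As a function of $k$, $B_t$ is real, even, smooth, and homogeneous of degree zero. The argument of \cite{VV} bounds the product of two amplitudes by means of a conserved determinant. We use instead a wave on which the vorticity does not act.

\begin{prop}\label{p-ode}
For every $a\in\Omega$ and $T<T^*$, there are $k\neq0$ and a unit vector $b\perp k$ such that $|F_T(a)B_T(k)b|=|F_T(a)^{-1}|$.
\end{prop}

In these variables, the passage to the full equation requires only the continuity of $\nabla u$.

\begin{prop}\label{p-wkb}
Let $a\in\Omega$, $T<T^*$ and $1\leq p\leq\infty$. For every divergence free $U\in C_c^\infty(\R^3)$,
\begin{equation}\label{mult}
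\|F_T(a)B_T(-i\nabla)U\|_{L^p(\R^3)}\leq\gamma_p(T)\|U\|_{L^p(\R^3)}.
\end{equation}
Moreover, $|F_T(a)B_T(k)b|\leq\gamma_p(T)|b|$ whenever $b\perp k$.
\end{prop}

The two propositions give $|F_T(a)^{-1}|\leq\gamma_p(T)$ for every $a$, which is \eqref{lower}. They are proved in Section \ref{s-linear}, together with \eqref{upper}.

For smooth solutions, the control of the regularity by $L$ follows from \eqref{cauchy} and \cite{BKM}, as noted by Constantin \cite{Constantin}. The critical space needs a different argument, given in Section \ref{s-critical}. For a Lipschitz map $f$ on $\R^3$, let
$$
e_f(r)=\frac1r\sup_{x,\ |h|\leq r}|f(x+h)+f(x-h)-2f(x)|,\qquad [f]=\int_0^\infty e_f(r)\frac{dr}r.
$$
Functions on $\T^3$ are viewed as periodic. A bounded $f$ lies in $B^1_{\infty,1}$ if and only if $[f]<\infty$ (see \cite[Chapter 2]{BCD}).

\begin{prop}\label{p-besov}
Let $\Omega$ be $\R^3$ or $\T^3$. There is a constant $C$ such that, for every classical solution with $u^0\in B^1_{\infty,1}$ and every $T<T^*$,
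$$
\|\nabla u(T)\|_{L^\infty}\leq C\,[u^0]\,L(T)^2\exp\Big(C\|\omega^0\|_{L^\infty}\int_0^TL(t)^5\,dt\Big).
$$
\end{prop}

If $\int_0^{T^*}\gamma_p^5\,dt<\infty$, then by \eqref{lower} the right-hand side is integrable on $(0,T^*)$. This proves Theorem \ref{critical}(i). The examples of Theorem \ref{sharp} and Theorem \ref{critical}(ii) are built in Section \ref{s-examples}, and Theorem \ref{global} is proved in Section \ref{s-global}.

\section{Linear stability and deformation}\label{s-linear}

In this section we prove Propositions \ref{p-ode} and \ref{p-wkb}, and the bound \eqref{upper}. The first step is to turn \eqref{linear} into an ordinary differential equation in $L^2_\sigma$.

\begin{lemm}\label{l-lagr}
Let $u$ be a classical solution. Then $F_t^\top u(t)\circ X_t-u^0$ is a gradient, and $\omega(t)\circ X_t=F_t\omega^0$. For $v^0\in L^2_\sigma$, equation \eqref{linear} has a unique solution $v\in C^0([0,T^*);L^2_\sigma)$. It is given by $v(t)\circ X_t=F_tw_t$, where $w\in C^1([0,T^*);L^2_\sigma)$ is the unique solution of
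\begin{equation}\label{lagr}
\PP(g_tw_t)=v^0+\int_0^t\PP(w_s\times\omega^0)\,ds.
\end{equation}
For $t\leq T<T^*$, we have $\|w_t\|_{L^2}+\|\dt w_t\|_{L^2}\leq C_T\|v^0\|_{L^2}$ and
\begin{equation}\label{energy}
\frac{d}{dt}\|v\|^2_{L^2}=-2\int_\Omega v\cdot(\nabla u)v\,dx.
\end{equation}
\end{lemm}

\begin{proof}
The flow is a volume preserving $C^1$ change of variables, which turns $\dt+u\cdot\nabla$ into $\dt$. The map $f\mapsto F^\top f\circ X$ is a bijection of the space of $L^2$ gradients. By duality, $f\mapsto F^{-1}f\circ X$ is a bijection of $L^2_\sigma$. We have
$$
\dt(F^\top u\circ X)=F^\top\big(\nabla(|u|^2/2-P)\big)\circ X,
$$
which gives the first claim (Weber's formula). The curl of $F^\top u\circ X$ is $F^{-1}\omega\circ X$, as one checks for $C^1$ maps by mollification. This gives the second claim.

Let $w=F^{-1}v\circ X$. From $F^\top(Fw\times F\omega^0)=w\times\omega^0$ and $v\times\omega=((\nabla u)^\top-\nabla u)v$, we get
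\begin{equation}\label{identity}
\dt(gw)-w\times\omega^0=F^\top\big(\dt v+(u\cdot\nabla)v+(v\cdot\nabla)u\big)\circ X.
\end{equation}
So every solution of \eqref{linear} yields a solution of \eqref{lagr}. The operator $\PP g_t$ is bounded and coercive on $L^2_\sigma$, and strongly $C^1$ in $t$. Hence \eqref{lagr} is a linear differential equation for $\PP(g_tw_t)$, with bounded and strongly continuous coefficients. It has a unique solution, and $w$ is $C^1$ with the stated bounds. By \eqref{identity}, the corresponding $v$ solves \eqref{linear}. Differentiating $\|v\circ X\|_{L^2}^2$ gives \eqref{energy}.
\end{proof}

We will also use \eqref{lagr} on $\R^3$, with the frozen coefficients $g_t(a)$, $\omega^0(a)$ and an initial value $U$. By the Fourier transform, its unique solution in $L^2_\sigma(\R^3)$ is $w_t=B_t(-i\nabla)U$. The computation \eqref{identity} shows that the field $V$ defined by $V(t,F_t(a)y)=F_t(a)w_t(y)$ solves
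\begin{equation}\label{kelvin}
\dt V+(Ay\cdot\nabla)V+AV+\nabla Q=0,\qquad\Div V=0,\qquad V(0)=U,
\end{equation}
where $A(t)=\nabla u(t,X_t(a))$.

\begin{proof}[Proof of Proposition \ref{p-ode}]
Let $\lambda=|F_T(a)^{-1}|$. The smallest eigenvalue of $g_T(a)$ is $\lambda^{-2}$, and we take for $b$ a corresponding unit eigenvector. Choose $k\neq0$ orthogonal to both $b$ and $\omega^0(a)$. Then $w_t\times\omega^0(a)$ is parallel to $k$, so \eqref{ode} reduces to $P_k(g_t(a)w_t)=b$. At time $T$, the only solution in $k^\perp$ is $w_T=\lambda^2b$. Thus $|F_T(a)w_T|^2=w_T\cdot g_T(a)w_T=\lambda^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-wkb}]
For $\delta$ small, take $v^0=U((\cdot-a)/\delta)$ in Lemma \ref{l-lagr}. Set $w^\delta_t(y)=w_t(a+\delta y)$, extended by zero outside the rescaled domain (or the rescaled period cell centered at $a$). The maps $t\mapsto w_t^\delta\in L^2(\R^3)$ are bounded and Lipschitz on $[0,T]$, uniformly in $\delta$. Along a sequence $\delta\to0$, they converge weakly for every $t$, and the limit is divergence free.

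We test \eqref{lagr} against $\varphi((\cdot-a)/\delta)$, with $\varphi\in C_c^\infty$ divergence free. Since $g_t$ and $\omega^0$ are continuous, the limit solves the frozen problem. So it equals $B_t(-i\nabla)U$. The field
$$
F_T(a+\delta y)w_T^\delta(y)=v(T,X_T(a+\delta y))
$$
has $L^p$ norm at most $\gamma_p(T)\|U\|_{L^p}$, and converges to $F_T(a)B_T(-i\nabla)U$ in the sense of distributions. This proves \eqref{mult}.

Let $\chi\in C_c^\infty(\R^3)$ be radial, with $0\leq\chi\leq1$, supported in the unit ball, and equal to $1$ near $0$. Set $\phi_R(y)=\chi(y/R)\sin(k\cdot y)$ and
$$
U_R=\curl\Big(\chi(y/R)\cos(k\cdot y)\frac{k\times b}{|k|^2}\Big)=\phi_Rb+O(R^{-1})\mathbf 1_{|y|\leq R}.
$$
As $R\to\infty$, the Fourier transform of $\phi_R$ concentrates at $\pm k$. By Plancherel's theorem, $B_T(-i\nabla)U_R-\phi_RB_T(k)b$ is $o(R^{3/2})$ in $L^2$. It is therefore $o(1)$ outside a set of measure $o(R^3)$. On the other hand $|\phi_R|\leq1$, and for each $\kappa>0$ we have $|\phi_R|>1-\kappa$ on a set of measure at least $c_\kappa R^3$. Hence, for all $1\leq p\leq\infty$,
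$$
\liminf_{R\to\infty}\frac{\|F_T(a)B_T(-i\nabla)U_R\|_{L^p}}{\|\phi_R\|_{L^p}}\geq|F_T(a)B_T(k)b|,\qquad
\lim_{R\to\infty}\frac{\|U_R\|_{L^p}}{\|\phi_R\|_{L^p}}=|b|.
$$
The second assertion now follows from \eqref{mult}.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $W=\PP(gw)$. As $F^\top v\circ X-W$ is a gradient, we have $v=\PP[(F^{-\top}W)\circ X^{-1}]$. Therefore
$$
\|v\|_{L^p}\leq c_pL\|W\|_{L^p},\qquad \|\PP(w\times\omega^0)\|_{L^p}\leq c_p^2\|\omega^0\|_{L^\infty}L^2\|W\|_{L^p}.
$$
So \eqref{lagr} can be solved for $W$ in $L^2\cap L^p$, and Gronwall's lemma gives \eqref{upper}.
\end{proof}

\section{Deformation and critical regularity}\label{s-critical}

We now prove Proposition \ref{p-besov}. Write $Y_t=X_t^{-1}$, lifted to $\R^3$ in the periodic case. The point of the next lemma is that $\|\nabla u\|_{L^\infty}$ does not appear in it.

\begin{lemm}\label{l-mid}
For $t<T^*$ and $r>0$,
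$$
e_{Y_t}(r)\leq L(t)\int_0^tL(s)^3\,e_{u(s)}\big(L(s)^2L(t)r\big)\,ds.
$$
\end{lemm}

\begin{proof}
Let $|h|\leq r$ and $a_\pm=Y_t(x\pm h)$. Write $X_s(a_\pm)=m_s\pm h_s$. Then $|h_s|\leq L(s)^2L(t)r$. Since $Y$ is transported by $u$,
$$
\frac d{ds}Y_s(m_s)=\frac12\nabla Y_s(m_s)\big(u(s,m_s+h_s)+u(s,m_s-h_s)-2u(s,m_s)\big).
$$
We integrate on $[0,t]$, and use $Y_0(m_0)=(a_++a_-)/2$ and $Y_t(m_t)=Y_t(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-besov}]
Let $f_r$ denote the mollification of $f$ at scale $r$ by an even nonnegative kernel supported in the unit ball. Since the kernel and its second derivatives are even,
$$
\|f-f_r\|_{L^\infty}\leq re_f(r),\qquad\|\nabla^2f_r\|_{L^\infty}\leq Ce_f(r)/r.
$$
Fix $t$, and write $L=L(t)$ and $Y=Y_t$. From now on $Y_r$ is the mollification of $Y$. We set
$$
E(r)=L^2e_{u^0}(Lr)+L\|\omega^0\|_{L^\infty}e_Y(r).
$$
By Lemma \ref{l-lagr}, $\omega(t)=\curl(\nabla Y^\top u^0(Y))$. Let $f=(u^0)_{Lr}$, $Z=Y-Y_r$ and $Y^\theta=Y_r+\theta Z$. For $0\leq\theta\leq1$ we have $|\nabla Y^\theta|\leq L$ and
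$$
\partial_\theta\big((\nabla Y^\theta)^\top f(Y^\theta)\big)=\nabla\big(Z\cdot f(Y^\theta)\big)+(\nabla Y^\theta)^\top\big((\curl f)(Y^\theta)\times Z\big).
$$
Replacing first $u^0$ by $f$, and then $Y$ by $Y_r$, we obtain $\omega(t)=\curl\mathcal R+\tilde\omega$, with $\|\mathcal R\|_{L^\infty}\leq rE(r)$ and
$$
\tilde\omega=\curl\big(\nabla Y_r^\top f(Y_r)\big)=\mathrm{adj}(\nabla Y_r)\,(\curl f)(Y_r).
$$
The adjugate is quadratic, so
$$
\|\nabla\tilde\omega\|_{L^\infty}\leq CL\|\nabla^2Y_r\|_{L^\infty}\|\omega^0\|_{L^\infty}+CL^3\|\nabla^2f\|_{L^\infty}\leq CE(r)/r.
$$
Hence, if $\Psi$ is a Schwartz function with zero mean and $\Psi^{(r)}=r^{-3}\Psi(\cdot/r)$,
\begin{equation}\label{block}
\|\Psi^{(r)}*\omega(t)\|_{L^\infty}\leq C_\Psi E(r).
\end{equation}

Take a radial $\varphi$ with $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$ and $\int_0^\infty\hat\varphi(\rho k)\,d\rho/\rho=1$. By the Biot--Savart law and \eqref{block},
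$$
\|\varphi^{(\rho)}*u\|_{L^\infty}+\rho^2\|\nabla^2\varphi^{(\rho)}*u\|_{L^\infty}\leq C\rho E(\rho).
$$
As $u$ is bounded and Lipschitz, its second differences are obtained by integrating those of $\varphi^{(\rho)}*u$ against $d\rho/\rho$. This gives
$$
e_{u(t)}(r)\leq C\int_0^\infty\min\Big(\frac\rho r,\frac r\rho\Big)E(\rho)\frac{d\rho}\rho.
$$
Let $z(t,r)=e_{u(t)}(r)/L(t)^2$. By Lemma \ref{l-mid},
$$
\frac{E(\rho)}{L(t)^2}\leq e_{u^0}(L(t)\rho)+\|\omega^0\|_{L^\infty}\int_0^tL(s)^5z\big(s,L(s)^2L(t)\rho\big)\,ds.
$$
We have thus an inequality $z\leq z_0+\mathcal Kz$. Here $\|z_0(t)\|_{L^1(dr/r)}\leq C[u^0]$, and $\mathcal K$ is a positive linear operator satisfying
$$
\|\mathcal Kz(t)\|\leq C\|\omega^0\|_{L^\infty}\int_0^tL(s)^5\|z(s)\|\,ds
$$
both for the supremum norm in $r$ and for the norm of $L^1(dr/r)$. The function $z$ is bounded for $t\leq T$, so $\mathcal K^nz\to0$ and $z\leq\sum_{n\geq0}\mathcal K^nz_0$. Taking the norm in $L^1(dr/r)$, we bound $[u(T)]$ by the right-hand side in the proposition.

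It remains to note that $\|\nabla f\|_{L^\infty}\leq C[f]$ for $f\in C^1_b$. Indeed, the difference quotients of $f$ with steps $h$ and $2h$ differ by at most $e_f(|h|)/2$. They tend to zero as $|h|\to\infty$, and we sum over dyadic $|h|$.
\end{proof}

\section{Prescribed strain and optimality}\label{s-examples}

This section contains the proofs of Theorem \ref{sharp} and Theorem \ref{critical}(ii). We add to the initial value many weak perturbations, at well separated scales, around one particle. Their strains add up, while their vorticities do not. This mechanism is used by Bourgain and Li \cite{BL}, C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}, and Yang \cite{Yang}. We need in addition to prescribe the whole history of the strain at a particle with nonzero vorticity, and to control the strain at all the other particles.

Let $\Omega$ be $\R^3$ or $\T^3$, and let $\cB=B^{5/2}_{2,\ell}$ with $1<\ell<\infty$, endowed with its Littlewood--Paley norm. A field is \emph{symmetric} if it commutes with the quarter turn about the $x_3$ axis. An \emph{admissible} solution is a symmetric solution of \eqref{euler} which lies in $C^0([0,1];H^m)$ for all $m$. We write $A_a(t)=\nabla u(t,X_t(a))$, and $S_a$ for the symmetric part of $A_a$. The norm $\|\cdot\|$ is the supremum over $t\in[0,1]$.

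Let $D=\diag(-1,-1,2)$ and $\mathcal Jy=e_3\times y$. If $a_*$ is on the axis, then $\omega^0(a_*)=\zeta e_3$ for some $\zeta\in\R$. By symmetry and the Cauchy formula, there is a function $\alpha(t)$, the \emph{axial rate} at $a_*$, such that
$$
A_{a_*}=\cA[\alpha]:=\alpha D+\tfrac12\zeta M\mathcal J,\qquad M(t)=\exp\Big(2\int_0^t\alpha\Big).
$$
Moreover $g_t(a_*)=\diag(M^{-1},M^{-1},M^2)$. We keep $a_*$ and $\zeta$ fixed in the next two lemmas. The first one says that, at the linear level, a positive axial rate can be modified at will.

\begin{lemm}\label{l-control}
Let $\alpha,h\in C^0([0,1])$ with $\alpha>0$, and let $\eps>0$. There is a real, symmetric, divergence free field $U$, with $\hat U\in C_c^\infty(\R^3\setminus\{0\})$ and $\curl U(0)=0$, such that the solution of \eqref{kelvin} with $A=\cA[\alpha]$ satisfies
$$
\|\tfrac12\partial_3V_3(\cdot,0)-h\|<\eps.
$$
\end{lemm}

\begin{proof}
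\emph{Step 1: plane waves.} Let $U=b\sin(k\cdot y)$, with $k=(1,0,s)$ and $b\perp k$. Write $B_t(k)b=(-sf,\phi,f)$. Then $\partial_3V_3(t,0)=sf(t)$, and $(\curl U)_3(0)=\phi(0)$. Testing \eqref{ode} against $(-s,0,1)$ and $(0,1,0)$ gives
$$
\big((M^2+s^2M^{-1})f\big)'=-\zeta s\phi,\qquad (M^{-1}\phi)'=\zeta sf.
$$
For $t,\tau\in[0,1]$, set
$$
\mu=M^{-3},\qquad G(t)=\int_0^tM,\qquad K(t,\tau)=\zeta^2\,\frac{G(t)-G(\tau)}{M(\tau)^2},
$$
and define $\cT\psi(t)=\mu(t)\psi(t)+\int_0^tK(t,\tau)\psi(\tau)\,d\tau$. Integrating the two equations, we find
$$
(I+s^2\cT)(M^2f)=(1+s^2)f(0)-\zeta s\phi(0)G.
$$
Let $\mathcal E$ be the closure in $C^0([0,1])$ of the space of functions $M^2\partial_3V_3(\cdot,0)$, where $U$ is a finite sum of such waves with $(\curl U)_3(0)=0$. A wave with $s=0$ can cancel any value of $(\curl U)_3(0)$, and does not contribute to $\partial_3V_3$. So $\mathcal E$ contains $(I+s^2\cT)^{-1}1$ and $\zeta(I+s^2\cT)^{-1}G$ for all small $s\neq0$. Expanding in $s^2$, we get
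\begin{equation}\label{powers}
\cT^n1\in\mathcal E,\qquad\zeta\cT^nG\in\mathcal E\qquad\text{for all }n\geq0.
\end{equation}

\emph{Step 2: $\mathcal E=C^0([0,1])$.} We conjugate $\cT$ to the multiplication by $\mu$, as in Friedrichs' similarity method. For $\tau<t$, consider the equation
\begin{equation}\label{N}
(\mu(t)-\mu(\tau))N(t,\tau)=K(t,\tau)+\int_\tau^tN(t,\sigma)K(\sigma,\tau)\,d\sigma.
\end{equation}
Since $\alpha>0$, we have $|\mu(t)-\mu(\tau)|\geq c(t-\tau)$. Also $|K(\sigma,\tau)|\leq C(t-\tau)$ for $\tau\leq\sigma\leq t$. After division by $\mu(t)-\mu(\tau)$, \eqref{N} is thus a Volterra equation with bounded source and bounded kernel. Its Neumann series converges uniformly to a bounded solution $N$, continuous on $\{\tau<t\}$. The Volterra operator
$$
\cS\psi(t)=\psi(t)+\int_0^tN(t,\tau)\psi(\tau)\,d\tau
$$
is invertible on $C^0([0,1])$, and \eqref{N} says that $\cS\cT=\mu\cS$. Polynomials in $\mu$ are dense in $C^0([0,1])$. By \eqref{powers}, the closed space $\cS\mathcal E$ therefore contains $\psi_1\cS1+\psi_2\zeta\cS G$ for all continuous $\psi_1,\psi_2$.

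It is now enough to show that $\cS1$ and $\zeta\cS G$ have no common zero. Suppose that both vanish at $t$. For each $\tau$, the function $K(\cdot,\tau)$ is a linear combination of $1$ and $\zeta G$. Hence $K(t,\tau)+\int_0^tN(t,\sigma)K(\sigma,\tau)\,d\sigma=0$, and \eqref{N} becomes
$$
(\mu(t)-\mu(\tau))N(t,\tau)=-\int_0^\tau N(t,\sigma)K(\sigma,\tau)\,d\sigma,\qquad0\leq\tau<t.
$$
Gronwall's lemma gives $N(t,\cdot)=0$ on $[0,t)$. Then $\cS1(t)=1$, a contradiction.

\emph{Step 3: localization.} By Step 2, some finite sum of plane waves with $(\curl U)_3(0)=0$ satisfies the required inequality. Replace each $b\sin(k\cdot y)$ by $\int P_{k'}b\,\sin(k'\cdot y)\varrho(k')\,dk'$, where $\varrho$ is a smooth probability density supported close to $k$. This changes $\partial_3V_3(\cdot,0)$ and $(\curl U)_3(0)$ as little as we wish. We restore $(\curl U)_3(0)=0$ by adding a small multiple of a fixed field of the same kind. Finally, we average over the four quarter turns. This commutes with \eqref{kelvin}, preserves $\partial_3V_3(\cdot,0)$ and $(\curl U)_3(0)$, and cancels the other two components of $\curl U(0)$.
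\end{proof}

Fix $h\in C^0([0,1])$ and $\eps>0$. Let $u$ and $\tilde u$ be admissible, with $\omega^0(a_*)=\tilde\omega^0(a_*)=\zeta e_3$, and with axial rates $\alpha$ and $\tilde\alpha$ at $a_*$. We say that $\tilde u$ is obtained from $u$ by a \emph{step of size} $\eta>0$ if the following holds.
\begin{enumerate}
\item[(a)] The field $\tilde u^0-u^0$ is supported in $\{|a-a_*|<\eps\}$, and $\|\tilde\alpha-\alpha-\eta h\|\leq\eps\eta$.
\item[(b)] For every label $a$, either $\|\tilde A_a-A_a\|\leq\eps\eta$, or else $|a-a_*|<\eps$ and $\|\tilde A_a-\cA[\tilde\alpha]\|\leq\eps$.
\item[(c)] For all $t$, $\|\tilde u(t)-u(t)\|_{L^2\cap L^\infty}\leq\eps\eta$ and $\|\tilde u(t)\|_\cB^\ell\leq\|u(t)\|_\cB^\ell+\eps\eta$.
\end{enumerate}
The next lemma provides steps whose size does not depend on the higher derivatives of $u$.

\begin{lemm}\label{l-step}
Let $\bar\alpha\in C^0([0,1])$ be positive, and let $K_0>0$. There is $\eta_0>0$ such that steps of every size $\eta\leq\eta_0$ can be taken from every admissible $u$ with $\omega^0(a_*)=\zeta e_3$, $|\nabla u|\leq K_0$ and $\|\alpha-\bar\alpha\|\leq\eta_0$.
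\end{lemm}

\begin{proof}
Let $U$ be given by Lemma \ref{l-control} for $\bar\alpha$, $h$ and $\eps/4$. Let $(V,Q)$ solve \eqref{kelvin} with $A=\cA[\alpha]$. By continuous dependence in \eqref{ode}, for $\eta_0$ small,
\begin{equation}\label{response}
\|\tfrac12\partial_3V_3(\cdot,0)-h\|\leq\eps/2.
\end{equation}
In this proof, $C$ and the constants in $O(\cdot)$ depend only on $U$, $K_0$ and $\ell$. Given $u$ and $\eta$, we will choose first $R$ large, and then $\delta$ small.

The Fourier transforms of $V$ and $Q$ are supported in a fixed compact subset of $\R^3\setminus\{0\}$. So $V=\curl\Psi$ with $\Psi=(-\Delta)^{-1}\curl V$, and $\Psi$, $\dt\Psi$, $Q$ are bounded in the Schwartz class. With $\chi$ as in Section \ref{s-linear}, let $V_R=\curl(\chi(y/R)\Psi)$ and $Q_R=\chi(y/R)Q$. The field $V_R$ is symmetric, equals $V$ near $0$, and satisfies $\|V_R\|_{H^4}\leq C$. For $R$ large, $(V_R,Q_R)$ solves the first equation in \eqref{kelvin} up to an error of $H^3$ norm at most $\eta$.

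Let $x(t)=X_t(a_*)$ and $y=(x-x(t))/\delta$. We look for $\tilde u(t,x)=u(t,x)+\delta z(t,y)$, with $z(0)=\eta V_R(0)$. On the rescaled domain, \eqref{euler} reads
\begin{equation}\label{z}
\dt z+(u^\delta\cdot\nabla)z+(z\cdot\nabla)u^\delta+(z\cdot\nabla)z+\nabla q=0,\qquad\Div z=0,
\end{equation}
where $u^\delta(t,y)=\delta^{-1}(u(t,x(t)+\delta y)-u(t,x(t)))$. We have $|\nabla u^\delta|\leq K_0$. As $\delta\to0$, the derivatives of $u^\delta$ of order two to four tend to zero uniformly, and $u^\delta\to\cA[\alpha]y$ in $C^4_{\rm loc}$, uniformly in $t$. So, for $\delta$ small, $(\eta V_R,\eta Q_R)$ solves \eqref{z} up to an error $O(\eta^2)$ in $H^3$.

The $H^3$ energy estimate involves only derivatives of $u^\delta$, and the Sobolev constants are uniform on large tori. For $d(t)=\|z-\eta V_R\|_{H^3}$ it gives
$$
d'\leq C(1+d)d+C\eta^2,\qquad d(0)=0.
$$
If $\eta_0$ is small, it follows that $d\leq C\eta^2$ as long as $\tilde u$ exists and $t\leq1$. Hence $\nabla\tilde u$ stays bounded, and $\tilde u$ is an admissible solution on $[0,1]$. Since $\curl U(0)=0$, we have $\tilde\omega^0(a_*)=\zeta e_3$.

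From $|\tilde u-u|\leq C\eta\delta$ we get $|\tilde X_t-X_t|\leq C\eta\delta$. As $\nabla u$ is uniformly continuous, for $\delta$ small and for all $a$ and $t$,
\begin{equation}\label{expansion}
\tilde A_a(t)=A_a(t)+\eta\nabla V_R(t,y_a(t))+O(\eta^2),\qquad y_a(t)=\frac{\tilde X_t(a)-x(t)}\delta.
\end{equation}
We have $y_{a_*}=O(\eta)$. So the $(3,3)$ entry of \eqref{expansion}, together with \eqref{response}, gives (a) for $\eta_0$ small.

If $|a-a_*|\geq C(R+1)\delta$, then $|y_a(t)|\geq R$ for all $t$, and \eqref{expansion} gives the first alternative in (b). For the remaining labels, $\|A_a-A_{a_*}\|\leq\eta$ when $\delta$ is small. Then $\|\tilde A_a-\tilde A_{a_*}\|\leq C\eta$, which is the second alternative.

Finally, $\|\tilde u-u\|_{L^2}\leq C\eta\delta^{5/2}$ and $\|\tilde u-u\|_{H^3}\leq C\eta\delta^{-1/2}$. The dyadic blocks therefore satisfy
$$
2^{5j/2}\|\Delta_j(\tilde u-u)\|_{L^2}\leq C\eta\min\big((2^j\delta)^{5/2},(2^j\delta)^{-1/2}\big).
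$$
As $\delta\to0$, the contribution of $\tilde u-u$ to the frequencies $2^j\leq\delta^{-1/2}$ tends to zero, and so does the contribution of $u$ to the other frequencies. Hence $\|\tilde u(t)\|_\cB^\ell\leq\|u(t)\|_\cB^\ell+C\eta^\ell+o(1)$, uniformly in $t$. Since $\ell>1$, this gives (c).
\end{proof}

We now put the steps together.

\begin{prop}\label{p-steer}
Let $u$ be admissible, with positive axial rate $\alpha$ at a label $a_*$ on the axis. Let $h\in C^0([0,1])$ be nonnegative, and let $\kappa>0$. There are an admissible $\tilde u$ and a function $\theta:\Omega\to[0,1]$, with $\theta(a_*)=1$, such that:
\begin{enumerate}
\item[(i)] $\theta$ and $\tilde u^0-u^0$ vanish for $|a-a_*|\geq\kappa$, and $\|\tilde\omega^0-\omega^0\|_{L^\infty}\leq\kappa$;
\item[(ii)] $\|\tilde S_a-S_a-\theta(a)hD\|\leq\kappa$ for every $a$;
\item[(iii)] $\|\tilde u(t)\|^\ell_\cB\leq\|u(t)\|_\cB^\ell+\kappa$ for every $t$;
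\item[(iv)] $\|\tilde u(t)-u(t)\|_{L^2\cap C_b^1}\leq\kappa$ whenever $h$ vanishes on $[0,t]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $0<\eps<\min(1,\min\alpha)$. Consider a chain $u=u_0,u_1,\dots$ of steps of sizes $\eta_1,\eta_2,\dots$, with $\rho_j=\eta_1+\dots+\eta_j\leq1$. By (a), the axial rates at $a_*$ satisfy
\begin{equation}\label{track}
\|\alpha_j-\alpha-\rho_jh\|\leq\eps.
\end{equation}
In particular $\alpha_j\geq\min\alpha-\eps>0$. Given $j$ and $a$, consider the last index $i\leq j$, if any, at which the first alternative in (b) fails. We find that
\begin{equation}\label{alt}
\|A^j_a-A_a\|\leq\eps,\qquad\text{or}\qquad|a-a_*|<\eps\ \text{ and }\ \|A_a^j-\cA[\alpha_i]\|\leq2\eps.
\end{equation}
So $|\nabla u_j|\leq K_0$, with $K_0$ depending only on $u$ and $h$.

We claim that some finite chain reaches $\rho_j=1$. Suppose that $u_j$ is built and $\rho_j<1$. If a step of size $1-\rho_j$ is available, we take it. Otherwise, among the available steps of size less than $1-\rho_j$, we take one whose size is at least half of the supremum. Such steps exist by Lemma \ref{l-step}. If this process never ends, then $\sum\eta_j\leq1$, and by (a) the $\alpha_j$ converge uniformly to some $\bar\alpha>0$. Let $\eta_0$ be given by Lemma \ref{l-step} for $\bar\alpha$ and $K_0$. For $j$ large, all sizes up to $\eta_0$ are available. So either the process ends, or $\eta_{j+1}\geq\eta_0/2$. This contradiction proves the claim.

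Let $\tilde u$ be the end of the chain. Set $\theta(a_*)=1$. For $a\neq a_*$, set $\theta(a)=0$ in the first case of \eqref{alt}, and $\theta(a)=\rho_i$ otherwise. By \eqref{track}, \eqref{alt} and the continuity of $a\mapsto A_a$,
$$
\tilde A_a-A_a=\cA[\alpha+\theta(a)h]-\cA[\alpha]+o(1)\qquad\text{as }\eps\to0,
$$
uniformly in $a$ and $t$. The main term has symmetric part $\theta(a)hD$, and its antisymmetric part vanishes at $t=0$. With (a) and (c), this gives (i), (ii) and (iii) for $\eps$ small. The main term vanishes at time $t$ if $h=0$ on $[0,t]$. By (c), $\|\tilde u-u\|_{L^2\cap L^\infty}\leq\eps$, hence $|\tilde X_t-X_t|\leq e^{K_0}\eps$. So (iv) follows from the uniform continuity of $\nabla u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} and Theorem \ref{critical}{\rm(ii)}]
Let $\kappa>0$. We start from an admissible solution $u_0$, with compactly supported initial value and $|\nabla u_0|\leq\kappa$, which has two further properties. Its axial rates are positive on a compact segment $I$ of the axis, centered at $0$, and its initial vorticity satisfies
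\begin{equation}\label{max}
|\omega^0(0)|>e^{-\kappa}\|\omega^0\|_{L^\infty}.
\end{equation}
To get it, note that $\curl(\chi(x/R)(\cos x_1+\cos x_2)e_3)$ satisfies \eqref{max} for $R$ large. Add a small positive multiple of $\curl(\chi(x)x_3\mathcal Jx)$, which equals $Dx$ near $0$. In the periodic case, rescale space so that the support fits in a period cell. Solve \eqref{euler} for a short time, and replace the solution $u$ by $\lambda u(\lambda t,x)$ with $\lambda>0$ small.

For $n\geq1$, let $a_n\in I$, and let $h_n\in C^0([0,1])$ be nonnegative. Assume that, for each $T<1$, $h_n$ vanishes on $[0,T]$ for $n$ large. We obtain $u_n$ and $\theta_n$ from $u_{n-1}$ by Proposition \ref{p-steer}, with the data $(a_n,h_n,\kappa_n)$. We take $\sum\kappa_n\leq\kappa$ so small that \eqref{max}, and the positivity of the axial rates on $I$, persist at all stages and in the limit. This is possible by (i) and (ii), since $\theta_nh_n\geq0$.

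By (iv), $u_n$ converges in $C^0([0,T];L^2\cap C^1_b)$ for every $T<1$. The limit $u$ is a classical solution on $[0,1)$. It is bounded in $\cB$ by (iii), and
\begin{equation}\label{final}
\|\omega^0\|_{L^\infty}\leq3\kappa,\qquad\Big|S_a(t)-\sum_n\theta_n(a)h_n(t)D\Big|\leq2\kappa\quad\text{for all }a\text{ and all }t<1.
\end{equation}
If $a_n\to0$, then $u^0$ is compactly supported and smooth outside the origin.

\vskip0.2cm
For Theorem \ref{sharp}, take $a_n=0$ and $h=\Lambda'/(2\Lambda)$. Write $h=\sum h_n$ by means of a locally finite partition of unity on $[0,1)$ with compact supports. By \eqref{final}, $S_a\geq-(h+2\kappa)\mathrm{Id}$ for every $a$. So \eqref{energy} gives $\gamma_2^2\leq e^{4\kappa}\Lambda$. At the label $0$, the axial rate is at least $h-\kappa$. With \eqref{max}, this gives
$$
\|\omega(T)\|_{L^\infty}\geq e^{-2\kappa}\Lambda(T)|\omega^0(0)|\geq e^{-3\kappa}\Lambda(T)\|\omega^0\|_{L^\infty}.
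$$
We choose $\kappa=\eps/4$. The two middle inequalities of the theorem are \eqref{cauchy} and \eqref{lower}. If $\Lambda\in C^1([0,1])$, one application of Proposition \ref{p-steer} is enough, and $u$ is smooth.

\vskip0.2cm
For Theorem \ref{critical}(ii), take distinct nonzero labels $a_n\to0$, and $\kappa_n$ so small that the balls $\{|a-a_n|<\kappa_n\}$ are disjoint. Take $h_n$ supported in $(1-2^{1-n},1-2^{-n})$, with $\int h_n=\kappa$. By \eqref{final} at the labels $a_n$, we have $\|\nabla u(t)\|_{L^\infty}\geq2\sum_n h_n(t)-2\kappa$. Hence $u$ blows up at time $1$. On the other hand, for each $a$, at most one $\theta_n(a)$ is nonzero. So $\int_0^1|S_a|\,dt\leq4\kappa$, and $L\leq e^{4\kappa}$ on $[0,1)$. By \eqref{upper},
$$
\sup_{T<1}\gamma_p(T)\leq c_p\exp\big(4\kappa+3c_p^2\kappa e^{8\kappa}\big).
$$
Since $c_2=1$, we conclude by taking $\kappa$ small.
\end{proof}

\section{Dispersion and instability without blow-up}\label{s-global}

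It remains to prove Theorem \ref{global}. We show that a bound in $L^p$, $p\neq2$, forces the symbol $B_T$ to have some regularity in $k$, whereas the vorticity makes it oscillate at the scale $1/T$.

\begin{proof}[Proof of Theorem \ref{global}]
Fix $a\in\Omega$ with $n=\omega^0(a)\neq0$, and rescale time so that $|n|=1$. Let $\Gamma=\sup_{t\leq T}\gamma_p(t)\geq1$. We may assume that $\Gamma<\infty$ and $T\geq1$. We write $f\lesssim f'$ if $f\leq C_p\Gamma^Nf'$, with an absolute constant $N$. Setting $q=\min(p,p/(p-1))<2$, it is enough to prove that $T^{2-q}\lesssim1$.

By \eqref{lower} and Proposition \ref{p-wkb}, the matrices $F_t(a)$, $F_t(a)^{-1}$ and $B_t(k)$ have norm $\lesssim1$ for $t\leq T$. Since $B_T=B_TP_k$, \eqref{mult} shows by density that $B_T$ is a Fourier multiplier of norm $\lesssim1$ on $L^p(\R^3)$. By duality, the same holds on $L^q(\R^3)$.

\emph{Step 1: regularity.} Let $m(k)=\psi(|k|)B_T(k)$, with $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,3]$. Its inverse Fourier transform satisfies $\|\check m\|_{L^q}\lesssim1$. As $B_T$ is homogeneous, an integration in the radial variable gives
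$$
|\check m(x)|\lesssim\int_{S^2}(1+|x\cdot\vartheta|)^{-2}\,d\vartheta\lesssim|x|^{-1}.
$$
By Plancherel's theorem, for every $h>0$,
\begin{equation}\label{smooth}
\int|m(k+hn)-m(k)|^2\,dk\leq C\int(h|x|)^{2-q}|\check m(x)|^2\,dx\lesssim h^{2-q}.
\end{equation}

\emph{Step 2: oscillation.} Let $k=k_0+sn$, with $k_0\perp n$, $1\leq|k_0|\leq2$ and $|s|\leq1$. Let $E(s)$ be the $3\times2$ matrix with columns $e=n\times k_0/|k_0|$ and $k\times e/|k|$. They form an orthonormal basis of $k^\perp$. Set $\Phi_t(s)=E^\top g_t(a)B_t(k)E$. Then \eqref{ode} reads
$$
\dt\Phi_t=sJH_t\Phi_t,\qquad\Phi_0=\mathrm{Id},\qquad H_t=\frac{(E^\top g_t(a)E)^{-1}}{|k|},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
The matrix $H_t$ is symmetric and positive. So $\det\Phi_t=1$ and $\Phi_t^{-1}J=J\Phi_t^\top$. As usual for canonical systems, Duhamel's formula gives
$$
\partial_s\Phi_t=\Phi_tJ\int_0^t\Phi_\tau^\top(H_\tau+s\,\partial_sH_\tau)\Phi_\tau\,d\tau.
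$$
The matrices $\Phi_t^{\pm1}$, $H_t^{\pm1}$, $\partial_sH_t$ and $\partial_s^2H_t$ all have norm $\lesssim1$. Hence $|\partial_s\Phi_t|\lesssim T$, and, differentiating once more, $|\partial_s^2\Phi_T|\lesssim T^2$.

There is $s_0$, with $1\lesssim s_0\leq1/2$, such that $H_\tau+s\,\partial_sH_\tau\geq H_\tau/2$ for $|s|\leq s_0$. For these $s$, we get $T\lesssim|\partial_s\Phi_T|$. By Taylor's formula, there is $\sigma$, with $1\lesssim\sigma\leq1/2$, such that $h=\sigma/T$ satisfies
$$
1\lesssim|\Phi_T(s+h)-\Phi_T(s)|\lesssim|m(k+hn)-m(k)|+h\qquad\text{for }|s|\leq s_0.
$$
The numbers $s_0$ and $\sigma$ can be chosen independent of $k_0$. We square, integrate in $k_0$ and $s$, and use \eqref{smooth}. This yields $1\lesssim h^{2-q}+h^2\lesssim T^{q-2}$.

In the original time variable, we have shown that $(T|\omega^0(a)|)^{2-q}\leq C_p\Gamma^N$. The theorem follows by taking the supremum over $a$.
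\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} L. Alp\"oge, T. Buckmaster, and M. P. Coiculescu. Finite-time singularity formation for the three-dimensional Euler equations. arXiv:2611.26772, 2026.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin. \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem{BKM} J. T. Beale, T. Kato, and A. Majda. Remarks on the breakdown of smooth solutions for the 3-D Euler equations. \emph{Comm. Math. Phys.}, 94:61--66, 1984.

\bibitem{BL} J. Bourgain and D. Li. Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. \emph{Invent. Math.}, 201:97--157, 2015.

\bibitem{CH} J. Chen and T. Y. Hou. On stability and instability of $C^{1,\alpha}$ singular solutions to the 3D Euler and 2D Boussinesq equations. arXiv:2206.01296, 2022.

\bibitem{Constantin} P. Constantin. An Eulerian--Lagrangian approach for incompressible fluids: local theory. \emph{J. Amer. Math. Soc.}, 14:263--278, 2001.

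\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, and F. Zheng. Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$. \emph{Ann. PDE}, 11, 2025.

\bibitem{EMP} D. G. Ebin, G. Misio{\l}ek, and S. C. Preston. Singularities of the exponential map on the volume-preserving diffeomorphism group. \emph{Geom. Funct. Anal.}, 16:850--868, 2006.

\bibitem{FV} S. Friedlander and M. M. Vishik. Instability criteria for the flow of an inviscid incompressible fluid. \emph{Phys. Rev. Lett.}, 66:2204--2206, 1991.

\bibitem{LVV} L. Lafleche, A. F. Vasseur, and M. Vishik. Instability for axisymmetric blow-up solutions to incompressible Euler equations. \emph{J. Math. Pures Appl.}, 155:140--154, 2021.

\bibitem{LH} A. Lifschitz and E. Hameiri. Local stability conditions in fluid dynamics. \emph{Phys. Fluids A}, 3:2644--2651, 1991.

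\bibitem{OpenAI} OpenAI. Finite time blowup for the Euler equation. Preprint, 2026.

\bibitem{PP} H. C. Pak and Y. J. Park. Existence of solution for the Euler equations in a critical Besov space $B^1_{\infty,1}(\R^n)$. \emph{Comm. Partial Differential Equations}, 29:1149--1166, 2004.

\bibitem{Preston} S. C. Preston. For ideal fluids, Eulerian and Lagrangian instabilities are equivalent. \emph{Geom. Funct. Anal.}, 14:1044--1062, 2004.

\bibitem{VV} A. F. Vasseur and M. Vishik. Blow-up solutions to 3D Euler are hydrodynamically unstable. \emph{Comm. Math. Phys.}, 378:557--568, 2020.

\bibitem{Vishik} M. Vishik. Spectrum of small oscillations of an ideal fluid and Lyapunov exponents. \emph{J. Math. Pures Appl.}, 75:531--557, 1996.

\bibitem{Yang} C. Yang. Finite-time blow-up with bounded vorticity for the three-dimensional incompressible Euler equations. arXiv:2612.32830, 2026.

\bibitem{Zheng} F. Zheng. Finite-time blowup of the Euler equation without forcing. arXiv:2610.02509, 2026.

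\end{thebibliography}

\end{document}
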